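\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsfonts,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Statistically consistent coarse graining of the Potts model on weighted networks with logarithmically many nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coarse-grained (CG) network is useful only if it is both small and statistically faithful. We introduce a moment-preserving CG ($m$-CG) scheme for the Potts model on weighted networks, in which node strengths follow a flow that conserves their first $m$ moments and nodes merge when they collide. The outcome is an ordinary CG Potts model with pair interactions. For $N$ nodes whose link weights are a fixed analytic function of bounded strengths, we prove that $O(\ln(N/\varepsilon))$ CG-nodes reproduce the probability of every configuration of group occupation numbers within a factor $e^{\pm\varepsilon}$. This holds above any fixed positive temperature, including at phase transitions. For uncorrelated annealed networks with arbitrary strengths, such as scale-free ones, a single CG-network with $O(\ln(2s_{\max}/s_{\min})\ln(N/\varepsilon))$ nodes works at all temperatures and allows the full microscopic distribution to be recovered. In contrast, the strength-based scheme of Shen \emph{et al.} can require of order $N^{1/4}$ nodes just to reproduce the distribution of the magnetization. We also show that order $\ln N$ is optimal among schemes that reassign strengths, and we extend the construction to nodes with several attributes.
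\end{abstract}
\maketitle

\section{Introduction}

Heterogeneity in the degrees and link weights of a network can shift a phase transition, change its order and alter its finite-size behavior \cite{AB,DGM}. Monte Carlo (MC) simulation captures these effects, but it must store and update every node. Mean-field theory is much cheaper and gives the correct free energy per node on a wide class of networks \cite{BM}. Accuracy per node, however, does not determine fluctuations or the relative probabilities of coexisting phases. Coarse-grained (CG) models aim to retain this information with few variables.

Several lines of work address their accuracy. For lattice CG-MC \cite{KMV}, Katsoulakis \emph{et al.} obtained many-body corrections of any order from a cluster expansion \cite{KPRT}. Their theorem requires a small energy error in each cell, which for a smooth all-to-all interaction on a chain of $N$ sites means at least of order $\sqrt N$ cells. Polynomial chaos \cite{Raj} and Gaussian quadrature over ``virtual degrees'' \cite{LB} have been used to compress equations for network dynamics. For sums of \emph{independent} variables, Daskalakis and Papadimitriou showed that matching moments gives an exponentially small total variation distance \cite{DP}. Diakonikolas, Kane and Stewart combined moment matching with the degree principle for symmetric polynomials \cite{Tim,Rie}. They proved that a sum of independent Bernoulli variables is $\varepsilon$-close to one with $O(\ln(1/\varepsilon))$ distinct parameters, and they gave a multinomial analogue \cite{DKS1,DKS2}.

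For spin models on networks, Chen \emph{et al.} formulated the condition of statistical consistency (CSC), namely that the CG and microscopic models give each coarse configuration the same probability \cite{Chen}. Shen \emph{et al.} treated the weighted Potts model by a strength-based ($s$-CG) scheme, which merges nodes of similar strength and averages their link weights \cite{Shen}. Within the annealed network approximation (ANA), they showed that the CSC is exact when the merged strengths are equal. For unequal strengths they gave a heuristic argument, supported by simulations, but no bound on the error in the probabilities. This leaves a quantitative question: how few CG-nodes can satisfy the CSC to a prescribed accuracy?

Here we show that logarithmically many suffice, provided that averaging is replaced by a moment-preserving ($m$-CG) rule. The result improves on Ref.~\cite{Shen} in three ways. First, the error bound is rigorous and covers every coarse configuration, also at critical and coexistence points. Second, it allows strength correlations of either sign. Third, the gain in size is exponential: on an explicit network $s$-CG needs at least of order $N^{1/4}$ nodes, whereas $m$-CG needs $O(\ln N)$. The idea of matching moments with few distinct parameters in each of several intervals is taken from Refs.~\cite{DKS1,DKS2}. Their error analysis relies on independence. The new ingredients are a merging flow and an estimate along it that needs only symmetry and analyticity, so that it applies to interacting spins. All results are analytical, and no simulations are reported.

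\section{Coarse Graining Procedure}

\subsection{CG Potts model}

Each of $N\ge2$ nodes has a state $\alpha_i\in\{1,\dots,p\}$, with $p\ge2$, and a strength parameter $s_i$. The Hamiltonian is
\begin{equation}\label{H}
H=-\sum_{i<j}w_{ij}\,\delta_{\alpha_i,\alpha_j},\qquad w_{ij}=\frac{W(s_i,s_j)}{N},
\end{equation}
where $W$ is real and symmetric. We write $\beta=1/k_BT$. The ANA of Ref.~\cite{Shen} is the case $W(s,s')=ss'/S$, where $S$ is the mean strength. Other kernels describe annealed networks with assortative or disassortative correlations \cite{BP}.

A CG-network consists of $N^c$ CG-nodes $C_\mu$ with integer sizes $q_\mu$, $\sum_\mu q_\mu=N$, and weights $\bar w_{\mu\nu}$. If $\eta_{\mu,\alpha}$ members of $C_\mu$ are in state $\alpha$, the CG-Hamiltonian is \cite{Shen}
\begin{equation}\label{Hbar}
\bar H=-\sum_{\mu,\alpha}\bar w_{\mu\mu}\frac{\eta_{\mu,\alpha}(\eta_{\mu,\alpha}-1)}2-\sum_{\mu<\nu}\sum_\alpha\bar w_{\mu\nu}\,\eta_{\mu,\alpha}\eta_{\nu,\alpha}.
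\end{equation}
The configuration $\eta$ has weight $g(\eta)e^{-\beta\bar H}$, with $g(\eta)=\prod_\mu(q_\mu!/\prod_\alpha\eta_{\mu,\alpha}!)$.

In $s$-CG, $\bar w_{\mu\nu}$ is the average of $w_{ij}$ over distinct $i\in C_\mu$ and $j\in C_\nu$. We instead assign an effective strength $S_\mu$ to $C_\mu$ and put
\begin{equation}\label{wbar}
\bar w_{\mu\nu}=W(S_\mu,S_\nu)/N .
\end{equation}
The CG-model is then exactly the model (\ref{H}) with $s_i$ replaced by $S_\mu$ for $i\in C_\mu$. Since Eq.~(\ref{Hbar}) keeps its form, the usual CG-MC updates apply.

\subsection{CSC: Quantitative statistical consistency}

Divide the nodes into groups $G_a$ of sizes $N_a$, and let $\xi_{a,\alpha}$ count the nodes of $G_a$ in state $\alpha$. The groups play the role of the CG-nodes of Ref.~\cite{Shen}, in that they fix the resolution at which the models are compared. Our scheme represents each group by several CG-nodes, whose $\eta$ are added to give $\xi$. All of these CG-nodes are counted in $N^c$.

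Let $Z(\xi)$ be the sum of $e^{-\beta H}$ over the microscopic configurations with counts $\xi$, and put $Z=\sum_\xi Z(\xi)$ and $p_{\rm micro}(\xi)=Z(\xi)/Z$. Define $\bar Z(\xi)$, $\bar Z$ and $p_{\rm CG}(\xi)$ likewise for the CG-model. We measure the violation of the CSC by
\begin{equation}
E_\infty=\max_\xi\left|\ln\frac{p_{\rm CG}(\xi)}{p_{\rm micro}(\xi)}\right|,\qquad
E_{\rm TV}=\frac12\sum_\xi\left|p_{\rm CG}(\xi)-p_{\rm micro}(\xi)\right| .
\end{equation}
Neither quantity is divided by $N$. One has $E_{\rm TV}\le E_\infty$, and neither increases when groups are joined. Moreover,
\begin{equation}\label{two}
\max_\xi|\ln\bar Z(\xi)-\ln Z(\xi)|\le\delta\quad\Longrightarrow\quad|\ln\bar Z-\ln Z|\le\delta,\quad E_\infty\le2\delta .
\end{equation}
For an order parameter $M(\xi)\in[0,1]$, the errors in $\langle M\rangle$ and in the susceptibility $\beta N\,{\rm Var}\,M$ are at most $E_{\rm TV}$ and $3\beta NE_{\rm TV}$, respectively. Throughout, the target accuracy satisfies $0<\varepsilon<1$.

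\subsection{$m$-CG scheme and error analysis}

Fix an odd integer $m$ and put $n=m+1$. Suppose that the strengths in $G_a$ lie in $[c_a-h_a,c_a+h_a]$. Initially, the CG-nodes of a group are its classes of equal strength. While a group has more than $m$ CG-nodes, choose $n$ of them, with strengths $S_1<\dots<S_n$ and sizes $q_1,\dots,q_n$, and evolve them by
\begin{equation}\label{flow}
q_k\frac{dS_k}{dt}=-\frac1{P'(S_k)},\qquad P(z)=\prod_{l=1}^n(z-S_l).
\end{equation}
When two of them collide, merge all CG-nodes of the group that have equal strengths, and repeat.

To see that this procedure is well defined, we use the Lagrange interpolation formula. For a polynomial $Q$ of degree less than $n$, it shows that $\sum_kQ(S_k)/P'(S_k)$ is the coefficient of $z^{n-1}$ in $Q$. Hence
\begin{equation}\label{mom}
\frac d{dt}\sum_kq_k(S_k-c_a)^j=\begin{cases}0,&1\le j\le m,\\-n,&j=n.\end{cases}
\end{equation}
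Before a collision each $S_k$ is monotone. Since $n$ is even, $S_1$ increases and $S_n$ decreases, so all strengths stay in their interval. The sum $\sum_{i\in G_a}(s_i-c_a)^n$ of the current strengths lies in $[0,N_ah_a^n]$ and decreases at rate $n$. The \emph{total} flow time in $G_a$ therefore obeys
\begin{equation}\label{time}
t_a\le N_ah_a^n/n .
\end{equation}
In particular, each stage has a finite lifetime, at the end of which the $S_k$ have limits. Two limits must coincide, since otherwise the solution could be continued. After fewer than $N_a$ stages, the group has at most $m$ CG-nodes, and its first $m$ strength moments are unchanged.

The flow does not involve $W$ or $T$, and it is run only once. For $m=1$ it merges a group at its mean strength. Under the ANA this gives the $s$-CG weights, apart from a small correction to $\bar w_{\mu\mu}$.

The error analysis rests on the following observation. Although the flow may move a finite fraction of all nodes, its instantaneous effect is controlled by varying only $n$ of them.

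\begin{lemma}\label{lem}
Let $F(s_1,\dots,s_N)$ be continuously differentiable, with values in a finite-dimensional normed space, and symmetric in the strengths of $G_a$. At a given time of the flow in $G_a$, pick one member of each moving CG-node. Let $f(z_1,\dots,z_n)$ be $F$ as a function of these $n$ strengths, with all others frozen. Suppose that $f$ is holomorphic near the polydisc $|z_k-c_a|\le R$, where $R>h_a$, and that $\|f-f_0\|\le A$ there for some constant $f_0$. Then
\begin{equation}\label{cauchy}
\|dF/dt\|\le A\,(R-h_a)^{-n}.
\end{equation}
\end{lemma}

\pf By symmetry, all members of a CG-node give the same partial derivative of $F$. The sizes $q_k$ thus cancel against those in Eq.~(\ref{flow}):
\[
\frac{dF}{dt}=-\sum_k\frac{\partial_kf(S_1,\dots,S_n)}{P'(S_k)} .
\]
For complex $\tau$, let $z_1(\tau),\dots,z_n(\tau)$ be the roots of $P(z)+\tau$. If $|\tau|\le(R-h_a)^n$, each root satisfies $\prod_l|z-S_l|\le(R-h_a)^n$. It is then within $R-h_a$ of some $S_l$, and hence within $R$ of $c_a$.

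Since $f$ is symmetric, $\varphi(\tau)=f(z_1(\tau),\dots,z_n(\tau))$ is single valued and continuous on this disc of $\tau$. It is holomorphic away from the finitely many $\tau$ at which roots coincide, and these singularities are removable. Because $z_k'(0)=-1/P'(S_k)$, we have $\varphi'(0)=dF/dt$. Cauchy's estimate for $\varphi-f_0$ gives Eq.~(\ref{cauchy}). \epf

Now let all strengths lie in a compact interval $I$, and let $U$ be the set of complex numbers within distance $r$ of $I$. Assume that $W$ is holomorphic near $U\times U$, with $|\partial_zW(z,z')|\le L$ there. No condition is placed on the sign or rank of $W$. Cut $I$ into $B$ intervals of equal length $2h$, and group the nodes accordingly.

\begin{theorem}\label{t1}
For $h<R\le r$, every $\beta>0$ and every $\xi$, the $m$-CG model satisfies
\begin{equation}\label{main}
|\ln\bar Z(\xi)-\ln Z(\xi)|\le\delta=\frac Nn\left[\frac{h\,e^{\beta L(R+h)}}{R-h}\right]^n .
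\end{equation}
In particular, given $\beta_0>0$, take $B=\lceil|I|\max\{5/(2r),\,3\beta_0L/\ln2\}\rceil$, and let $m$ be the least odd integer with $m+1\ge\log_2(N/\varepsilon)$. Then
\begin{equation}
N^c\le B\,[1+\log_2(N/\varepsilon)]\qquad\text{and}\qquad E_\infty\le\varepsilon\quad\text{for all }\beta\le\beta_0 .
\end{equation}
\end{theorem}

\pf Take $F=Z(\xi)$, evaluated at the current strengths. Relabeling nodes within a group preserves $\xi$, so $F$ has the required symmetry. Moving one strength to any point of the disc $|z-c_a|\le R$ changes $H$ by at most $L(R+h)$ in modulus, for every configuration. All terms of $F$ are positive, so $|f|\le e^{n\beta L(R+h)}F$. Lemma~\ref{lem} gives
\[
\left|\frac{d\ln F}{dt}\right|\le\left[\frac{e^{\beta L(R+h)}}{R-h}\right]^n .
\]
Integrating over the times (\ref{time}), one group after another, yields Eq.~(\ref{main}). For the stated $B$ we may take $R=5h$, and $6\beta_0Lh\le\ln2$. The bracket is then at most $1/2$, and Eq.~(\ref{two}) gives $E_\infty\le N2^{-n}\le\varepsilon$. \epf

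The proof applies Cauchy's estimate to $Z(\xi)$ rather than to its logarithm. Complex zeros of the partition function, and hence phase transitions, play no role. The same bound holds for any finer grouping, at a cost of at most $m$ CG-nodes per group.

At fixed $m$, the choice $R=r$ gives $E_\infty=O(NB^{-(m+1)})$. Merging at the mean thus has error $O(N/B^2)$, and $m=3$ already gives $O(N/B^4)$. Finally, rounding the $S_\mu$ by at most $u$ within $I$ changes $\ln\bar Z(\xi)$ by at most $\beta LNu$, so $O(\ln(N/\varepsilon))$ digits suffice.

\section{Analytical Results}

We start with scale-free networks. Their range of strengths grows with $N$, and so would $B$ in Theorem~\ref{t1}. Under the ANA, one can use intervals of equal \emph{logarithmic} width and remove the restriction on temperature. Put $\lambda=1/(5+10\ln p)$, and cover $[s_{\min},s_{\max}]\subset(0,\infty)$ by consecutive intervals $[(1-\lambda)c_a,(1+\lambda)c_a]$, so that $h_a=\lambda c_a$.

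\begin{theorem}\label{t2}
Let $W=ss'/S$, with arbitrary positive strengths. Let $m\ge3$ be odd, with $m+1\ge\log_2[N\ln(2p)/\varepsilon]$. The $m$-CG network has
\begin{equation}
N^c\le m\left[1+\frac1{2\lambda}\ln\frac{s_{\max}}{s_{\min}}\right],
\end{equation}
and at every $T>0$ it satisfies $|\ln\bar Z-\ln Z|\le\varepsilon$ and $E_{\rm TV}\le\varepsilon$. Furthermore, the reconstruction (\ref{back}) below produces every microscopic configuration with its Gibbs probability, up to a factor $e^{\pm\varepsilon}$.
\end{theorem}

\pf The bound on $N^c$ follows from $(1+\lambda)/(1-\lambda)\ge e^{2\lambda}$. Put $v=\beta/(SN)$ and $Y_\alpha=\sum_{i:\alpha_i=\alpha}s_i$. Then $-\beta H=\frac v2(\sum_\alpha Y_\alpha^2-\sum_is_i^2)$. The standard Hubbard--Stratonovich transformation (see, e.g., Ref.~\cite{Dom}) gives
\begin{equation}\label{HS}
Z=e^{-v\sum_is_i^2/2}\int\gamma(dx)\,e^{\Phi(x)},\qquad\Phi(x)=\sum_i\ln\sum_\alpha e^{s_ix_\alpha},
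\end{equation}
where $\gamma$ is the centered Gaussian measure on $\mathbb R^p$ with covariance $v\mathbf 1$. In the joint distribution of $x$ and the spins, $x$ has law $\rho\propto e^\Phi\gamma$. Given the spins, $x$ is Gaussian with mean $vY$ and covariance $v\mathbf 1$. Given $x$, the spins are independent, with probabilities $\pi_\alpha(s_i)\propto e^{s_ix_\alpha}$. The flow conserves $\sum_is_i$ and $\sum_is_i^2$, so the prefactor in Eq.~(\ref{HS}) is the same in both models.

Fix $x$, and put $y_\alpha=\max_{\alpha'}x_{\alpha'}-x_\alpha\ge0$ and $\mathcal A(z)=\sum_\alpha e^{-zy_\alpha}$. Then $\pi_\alpha(z)=e^{-zy_\alpha}/\mathcal A(z)$, and $\Phi$ differs from $\sum_i\ln\mathcal A(s_i)$ by a conserved term. For real $u>0$ we have $1\le\mathcal A(u)\le p$. The entropy of $\pi(u)$ equals $u\langle y\rangle+\ln\mathcal A(u)$ and is at most $\ln p$, so $u\langle y\rangle\le\ln p$. For real $b$ it follows that
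\[
\left|\frac{\mathcal A(u+ib)}{\mathcal A(u)}-1\right|=\left|\langle e^{-iby}-1\rangle\right|\le\frac{|b|}u\ln p .
\]
On the disc $|z-c_a|\le5h_a$ the right side is at most $1/2$. Therefore, on this disc and for \emph{all} $x$,
\begin{equation}\label{sector}
|\ln\mathcal A(z)|\le\ln(2p),\qquad\sum_\alpha|\pi_\alpha(z)|\le2 .
\end{equation}

We apply Lemma~\ref{lem} twice, with $R=5h_a$, and integrate using Eq.~(\ref{time}). First take $F=\sum_i\ln\mathcal A(s_i)$, with $f_0$ the sum of the frozen terms and $A=n\ln(2p)$. This gives
\[
\sup_x|\bar\Phi(x)-\Phi(x)|\le\delta'=N\ln(2p)\,4^{-n}\le\varepsilon/16 .
\]
Hence $|\ln\bar Z-\ln Z|\le\delta'$, and the ratio $\bar\rho/\rho$ lies in $[e^{-2\delta'},e^{2\delta'}]$.

Next take for $F$ the conditional distribution of $\xi$ given $x$, with the $\ell^1$ norm. By Eq.~(\ref{sector}), $\|f\|\le\prod_k\sum_\alpha|\pi_\alpha(z_k)|\le2^n$. The conditional distributions in the two models thus differ by at most $N2^{-n}/n$ in $\ell^1$. Averaging over $x$ gives $E_{\rm TV}\le2\delta'+N2^{-n}/(2n)\le\varepsilon$.

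Finally, given an equilibrium CG-configuration and independent standard Gaussian variables $\zeta_\alpha$, set
\begin{equation}\label{back}
x_\alpha=v\sum_\mu S_\mu\eta_{\mu,\alpha}+\sqrt v\,\zeta_\alpha,\qquad{\rm Prob}(\alpha_i=\alpha\,|\,x)=\pi_\alpha(s_i),
\end{equation}
drawing the spins independently with their \emph{original} strengths. Here $x$ has law $\bar\rho$. Using $\rho$ instead would give exactly the microscopic Gibbs distribution, so the bound on $\bar\rho/\rho$ proves the last claim. \epf

Whenever $s_{\max}/s_{\min}$ is bounded by a power of $N$, an error smaller than any fixed power of $1/N$ is thus reached with $O(\ln^2N)$ CG-nodes. No condition on the exponent of the strength distribution is needed.

We next compare $m$-CG with $s$-CG and ask whether its size can be reduced further. As a test network we take
\begin{equation}\label{test}
p=2,\qquad W=ss'/S,\qquad s_i=1+(i-\tfrac12)/N,\qquad S=3/2 .
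\end{equation}
We require consistency only for the total number $k$ of nodes in state 2. The resulting lower bounds then apply to every finer grouping. By Theorem~\ref{t1}, $m$-CG achieves $E_\infty\le1/N$ on this network with $O(\ln N)$ nodes.

\begin{theorem}\label{t3}
Consider the network (\ref{test}) with $N$ large. The constants $c,C>0$ below depend only on $\beta$ or $\beta_0$.

(a) Fix $\beta\ge6$. For any partition into $N^c$ CG-nodes, the averaged weights of $s$-CG give $E_{\rm TV}\ge1-C(N^c)^4/N$.

(b) If a fixed CG-network of the form (\ref{wbar}), with $S_\mu\in[1,2]$ and mean strength $S$, has $E_\infty\le1$ for all $\beta\le\beta_0$, then $N^c\ge c\ln N$.

(c) If a fixed CG-network with arbitrary weights $\bar w_{\mu\nu}\ge0$ has $E_\infty\le1/N$ for all $\beta\le\beta_0$, then $N^c\ge c\ln N/\ln\ln N$.
\end{theorem}

\pf We may assume $N^c\le N/4$. Write the states as $\sigma_i=\pm1$, and put $J=\beta/3$ and $M=N^{-1}\sum_i\sigma_i$. For any list of strengths $u_i\in[1,2]$, the Gibbs weight is proportional to $\exp[J(\sum_iu_i\sigma_i)^2/2N]$.

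\emph{Part (a).} As before, the spins are independent with means $\tanh(u_ix)$, given a scalar field $x$ with density proportional to $e^{-N\Gamma(x)}$. Here $\Gamma$ is even, and
\[
\Gamma'(x)=x\left[J^{-1}-\psi_u(x)\right],\qquad\psi_u(x)=\frac1{Nx}\sum_iu_i\tanh(u_ix).
\]
The function $\psi_u$ decreases strictly for $x>0$. Since $J\ge2$, we have $\psi_u(3/2)>0.6>1/J>\psi_u(2J)$. So $\Gamma$ has a unique positive minimizer $x_u\in(3/2,2J)$.

Uniformly in the list, $\psi_u'\le-c$ on $[1,2J+1]$, $\Gamma'\ge cx$ beyond this interval, and $\Gamma$ decreases on $[0,1]$. Also $\Gamma''\le1/J$ everywhere. Consequently, for $x\ge0$, $\Gamma(x)-\Gamma(x_u)$ lies between two positive multiples of $(x-x_u)^2$, and $\langle(|x|-x_u)^2\rangle\le C/N$. Given $x$, the variance of $M$ is at most $1/N$, and its mean $M_u(x)=N^{-1}\sum_i\tanh(u_ix)$ is odd and 2-Lipschitz. Thus
\begin{equation}\label{conc}
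\left\langle\left[|M|-M_u(x_u)\right]^2\right\rangle\le C/N .
\end{equation}

Now let $u_i$ be the mean $S_\mu$ of the strengths in the CG-node containing $i$, and let $V_\mu$ be their variance. The $s_i$ are spaced by $1/N$, so
\[
V=\frac1N\sum_\mu q_\mu V_\mu\ge\sum_\mu\frac{q_\mu^3-q_\mu}{12N^3}\ge\frac1{12}\left[\frac1{(N^c)^2}-\frac1{N^2}\right].
\]
The function $z\tanh z$ is concave for $z\ge3/2$. Jensen's inequality gives $\psi_u\ge\psi_s$ on $[3/2,\infty)$, and hence $x_u\ge x_s$. In addition, $\partial_s^2\tanh(sx)\le-c$ for $s\in[1,2]$ and $x\in[3/2,2J]$. Therefore
\begin{equation}\label{gap}
M_u(x_u)-M_s(x_s)\ge M_u(x_s)-M_s(x_s)\ge cV/2 .
\end{equation}

The $s$-CG weights are those of the list $u$, except that $\bar w_{\mu\mu}$ is lowered by $V_\mu/[(q_\mu-1)SN]$ when $q_\mu>1$. This raises every energy by an amount between $0$ and $V/(2S)\le1/12$, and so changes probabilities by a factor of at most $e^{\beta/12}$. Consider the event that $|M|$ exceeds the midpoint of the gap (\ref{gap}). By Eq.~(\ref{conc}) and Chebyshev's inequality, its microscopic probability is at most $C(N^c)^4/N$, while its $s$-CG probability is at least $1-C(N^c)^4/N$. This proves (a).

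\emph{A moment inequality.} Let $b_i\in[0,1]$ be spaced by at least $\kappa/N$, and let $\bar b_i\in[0,1]$ be constant on each CG-node. We claim that
\begin{equation}\label{hank}
\max_{1\le j\le2N^c}|\Delta_j|\ge\frac12\left(\frac\kappa{32e}\right)^{2N^c},\qquad\Delta_j=\frac1N\sum_i(b_i^j-\bar b_i^j).
\end{equation}
Cartan's lemma \cite{Lev} states that a monic polynomial of degree $\ell$ has modulus at least $(\varrho/e)^\ell$ outside at most $\ell$ discs whose radii sum to at most $2\varrho$. Apply it to $\prod_\mu(z-\bar b_\mu)$ with $\varrho=\kappa/16$. The discs contain at most $N/4+N^c\le N/2$ of the $b_i$. The square of this polynomial therefore has mean at least $\frac12(\kappa/16e)^{2N^c}$ over the $b_i$. It vanishes at every $\bar b_i$, and the moduli of its coefficients sum to at most $4^{N^c}$. Equation~(\ref{hank}) follows.

\emph{Part (b).} Let $u$ be the CG list of strengths. For $0\le y\le1/2$ put $\Psi_u(x)=\sum_i\ln(e^{u_ix}+ye^{-u_ix})$. Gaussian integration gives
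\begin{equation}\label{gen}
\sum_ky^k\frac{p_{\rm CG}(k)}{p_{\rm CG}(0)}=e^{-JNS^2/2}\,\mathbb E\,e^{\Psi_u(x)},
\end{equation}
where $x$ is a centered Gaussian variable of variance $J/N$. The same formula holds for $p_{\rm micro}$ with $\Psi_s$.

Let $\Psi_u^*(J)=\max_x[\Psi_u(x)-Nx^2/2J]$. Bounding the convex function $\Psi_u$ below by its tangent at the maximizer gives $\mathbb Ee^{\Psi_u}\ge e^{\Psi_u^*}$. Splitting the integral at $|x|=8J$ and using $|\Psi_u'|\le2N$ gives $\mathbb Ee^{\Psi_u}\le C\sqrt N\,e^{\Psi_u^*}$ for $J\le\beta_0/3$. Thus $E_\infty\le1$ implies $|\Psi_u^*(J)-\Psi_s^*(J)|\le C\ln N$ for all these $J$.

Put $x_0=\beta_0/9$. For $x>0$ we have $\Psi_s(x)\ge\Psi_s(-x)$ and $\Psi_s'(x)\ge N/3$, and $\Psi_s'(x)/x$ decreases because $\Psi_s'$ is positive and concave on $[0,\infty)$. Hence $x_0$ is the maximizer for the list $s$ when $J=Nx_0/\Psi_s'(x_0)\le\beta_0/3$. For this $J$,
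\[
\Psi_u(x_0)-\Psi_s(x_0)\le\Psi_u^*(J)-\Psi_s^*(J)\le C\ln N .
\]
The same argument applies with $u$ and $s$ exchanged. With $b_i=e^{-2x_0s_i}$ and $\bar b_i=e^{-2x_0u_i}$, and using $\sum_iu_i=\sum_is_i$, we find that
\[
\phi(y)=\frac1N\sum_i\left[\ln(1+yb_i)-\ln(1+y\bar b_i)\right]=-\sum_{j\ge1}\frac{(-y)^j}j\Delta_j
\]
is $O(\ln N/N)$ on $[0,1/2]$. It is also holomorphic and bounded by a constant on the unit disc. The two-constants theorem \cite{Ran} bounds $\ln|\phi|$ by the average of the logarithms of these two bounds with respect to harmonic measure. It gives $|\phi|\le C(\ln N/N)^\theta$ on $|y|\le1/2$, with an absolute constant $\theta>0$. By Cauchy's estimate, $|\Delta_j|\le Cj2^j(\ln N/N)^\theta$. Equation~(\ref{hank}), with $\kappa=2x_0e^{-4x_0}$, now forces $N^c\ge c\ln N$.

\emph{Part (c).} We have $p_{\rm micro}(1)/p_{\rm micro}(0)=\sum_ie^{-\beta\omega_i}$, where $\omega_i=\sum_{j\ne i}w_{ij}=s_i-s_i^2/(SN)$. The CG-model obeys the same formula, with row sums $\bar\omega_i\ge0$ that are constant on CG-nodes. Put $b_i=e^{-\beta_0\omega_i/2N^c}$, and define $\bar b_i$ likewise. Consistency at $\beta=j\beta_0/2N^c$ gives $|\Delta_j|\le e^{2/N}-1$ for $j\le2N^c$. The $\omega_i$ are spaced by at least $1/(2N)$, so Eq.~(\ref{hank}) holds with $\kappa=\beta_0e^{-\beta_0}/(4N^c)$. Hence $(c/N^c)^{2N^c}\le C/N$, which proves (c). \epf

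Part (a) is compatible with the accurate phase diagrams reported in Ref.~\cite{Shen}. A shift of order $(N^c)^{-2}$ is hard to see on a magnetization curve, but it exceeds the thermal width $N^{-1/2}$ once $N\gg(N^c)^4$. Part (b) and Theorem~\ref{t1} show that, at fixed accuracy, the optimal size within the class in (b) is of exact order $\ln N$.

Link weights often depend on several properties of a node, such as strength, age and position. We therefore let $s_i$ be a vector in $I^d$. Assume that $W$ is holomorphic near $U^d\times U^d$, with $\sum_{l=1}^d|\partial W/\partial z_l|\le L$ for the derivatives in its first argument.

\begin{theorem}\label{t4}
Fix $d$, $I$, $r$, $L$ and $\beta_0$. There are a grouping of the nodes by cubes and a CG-network of the form (\ref{wbar}), with $N^c=O(\ln^{d^2+1}(N/\varepsilon))$, such that $E_\infty\le\varepsilon$ for all $\beta\le\beta_0$.
\end{theorem}

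\pf Put $n_0=(m+2)^d+1$. Divide $I^d$ into $O(m^{d(d-1)})$ cubes of half-side
\[
h\le\min\left\{\frac r4,\ \frac{(m+1)\ln2}{5\beta_0Ln_0}\right\}.
\]

We first show that any $n_0$ points $x_i$ in a cube can be replaced by $n_0$ points $y_i$ in that cube, two of which coincide, without changing any moment of total degree at most $m$. For $\Lambda>0$, minimize
\[
\sum_{i,l}y_{i,l}^{m+1}+\Lambda\sum_{1\le|\mathbf j|\le m}\Big(\sum_iy_i^{\mathbf j}-\sum_ix_i^{\mathbf j}\Big)^2
\]
over points in the closed cube, where $\mathbf j$ is a multi-index. At a minimizer, a point interior to a face of dimension $d'$ solves $d'$ equations $y_l^m=Q_l(y)$, where the $Q_l$ have degree less than $m$ and do not depend on $i$. On the solution set, these equations reduce every polynomial to a combination of $m^{d'}$ monomials. Polynomials interpolate arbitrary values on finite sets, so there are at most $m^{d'}$ solutions. Summing over faces gives at most $(m+2)^d$ distinct points, so two of the $y_i$ coincide. Comparison with $y=x$ shows that the moment mismatch tends to zero as $\Lambda\to\infty$. A convergent subsequence gives the required list.

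Next we bound the cost of one replacement. Let $f$ be $Z(\xi)$ as a function of these $n_0$ points, and let $c$ be the center of the cube. The degree-$j$ Taylor term of $f$ about $(c,\dots,c)$ is invariant under permutations of the points. It is thus a combination of sums, over distinct indices, of products of monomials. Inclusion--exclusion over coinciding indices turns it into a polynomial in the moments of degree at most $j$. Hence
\[
\varphi(\tau)=f(c+\tau(y-c))-f(c+\tau(x-c))
\]
vanishes to order at least $m+1$ at $\tau=0$. On $|\tau|=4$ each coordinate is within $5h$ of its value in $x$, so $|\varphi|\le2e^{5\beta Ln_0h}f(x)\le2^{m+2}f(x)$. The maximum principle for $\varphi/\tau^{m+1}$ gives $|f(y)-f(x)|\le2^{-m}f(x)$. Thus $\ln Z(\xi)$ changes by at most $2^{1-m}$.

Now start with CG-nodes of size one. Whenever a cube has $n_0$ CG-nodes of the same size $2^\ell$, perform the same replacement $2^\ell$ times, taking one member of each at a time. Then merge two of them that coincide. There are at most $N/2^{\ell+1}$ mergers at level $\ell$, and hence at most $(N/2)\log_2N$ replacements in all. By Eq.~(\ref{two}), $E_\infty\le2^{1-m}N\log_2N$, which is at most $\varepsilon$ for some $m=O(\ln(N/\varepsilon))$. Each cube ends with at most $(m+2)^d(1+\log_2N)$ CG-nodes, which gives the stated total. \epf

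Theorem~\ref{t4} covers every network whose weights are the off-diagonal entries of a symmetric matrix of fixed rank $d$ with entries $O(1/N)$. To see this, choose $d$ rows spanning maximal volume. By Cramer's rule, row $i$ is a combination of them with a coefficient vector $s_i\in[-1,1]^d$. By symmetry, $Nw_{ij}$ is then a bilinear form in $s_i$ and $s_j$ with bounded coefficients.

Finally, we consider quenched networks, which may be sparse. Let the $w_{ij}$ be independent bounded random variables with means $W(s_i,s_j)/N$, and put $\mathcal D=\sum_{i<j}\ln\mathbb E\,e^{\beta(w_{ij}-\mathbb Ew_{ij})}$. We mark quenched quantities by a subscript $w$. The usual two applications of Jensen's inequality, using the convexity of $\ln Z_w(\xi)$ in $w$ and the concavity of the logarithm, give
\[
\ln Z(\xi)\le\mathbb E\ln Z_w(\xi)\le\ln\mathbb EZ_w(\xi)\le\ln Z(\xi)+\mathcal D .
\]
The last step uses that each term of $\mathcal D$ is nonnegative. The same inequalities hold for the full partition functions. With $\delta$ from Eq.~(\ref{main}), the mean relative entropy therefore satisfies
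\begin{equation}\label{quench}
\mathbb E\sum_\xi p_{\rm CG}(\xi)\ln\frac{p_{\rm CG}(\xi)}{p_w(\xi)}\le\mathcal D+2\delta .
\end{equation}
If $0\le w_{ij}\le w_0$ and the expected mean degree is $D$, then $\ln z\le z-1$ gives $\mathcal D\le\frac12ND(e^{\beta w_0}-1-\beta w_0)$. On the mean-field temperature scale $\beta w_0=O(1/D)$, the error per node is $O(1/D)+2\delta/N$. The term $\mathcal D$ comes from averaging over the disorder, and our scheme does not remove it. We do not claim $E_\infty\to0$ on quenched networks of bounded degree.

\section{Conclusions}

We have constructed a merging rule that conserves strength moments and keeps the pairwise form of the CG Potts model. For a fixed analytic kernel on a bounded range of strengths, it satisfies the CSC for group occupation numbers within a factor $e^{\pm\varepsilon}$, using $O(\ln(N/\varepsilon))$ CG-nodes. The dependence on $N$ is optimal among schemes that reassign strengths, whereas averaging over similar strengths can require of order $N^{1/4}$ nodes or more. Under the ANA, one CG-network of polylogarithmic size describes a scale-free system at all temperatures and yields its full microscopic distribution to the same accuracy. Polylogarithmic size also suffices for any fixed number of node attributes. Whether a comparably small model can absorb the disorder term in Eq.~(\ref{quench}) is not settled here.

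\end{document}
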